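\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{constr}[equation]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\Delta}
\newcommand{\chit}{\chi_{\mathrm{top}}}

\begin{document}
\title[Unions of planes and Zappa's inequality]{Degenerations to unions of planes\\ and Zappa's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which singularities are needed to degenerate a smooth surface to a union of planes. We prove a Chern number inequality valid for every smoothing of a planar Zappatic surface, with a correction term coming only from the points of type $S_n$, $n\geq5$. In their absence it gives Zappa's inequality $K^2\leq 8\chi+1$, and it bounds the degree of a surface of general type in terms of its intrinsic invariants. We also prove that a surface with a pencil of genus at least two needs points of type $S_n$ in every birational model. Finally we degenerate products of curves to planar Zappatic surfaces, and we show that points of type $S_5$ are exactly what this requires.
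\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This paper is about the analogue for surfaces of Zeuthen's problem: which smooth projective surfaces degenerate to a union of planes, and how mild can the singularities of the limit be?

The question goes back to G.~Zappa, and its modern theory is due to Calabri, Ciliberto, Flamini and Miranda \cite{CCFMFano, CCFMk2, CCFMscrolls, CCFMsurvey}. They introduced the \emph{planar Zappatic surfaces}. These are unions of planes with normal crossings, except at points where they are cones over a chain, a fork or a cycle of $n$ lines. Such points are said to be of type $R_n$, $S_n$ and $E_n$ (cf.\ Definition \ref{def:zapp}). In \cite{CCFMscrolls} it is proved that general linearly normal scrolls of any genus and large degree have such degenerations, with points of type $R_3$ and $S_4$ only.

Zappa's work on these degenerations led him to conjecture that most surfaces satisfy $K^2\leq 8\chi+1$ (cf.\ \cite[\S 11]{CCFMsurvey}). For arbitrary surfaces the correct bound is $K^2\leq9\chi$. For surfaces which degenerate to unions of planes, the best result known to us is the following extension of a theorem of Zappa.

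\begin{theorem}[cf.\ \cite{CCFMk2}, {\cite[Theorem 1]{CCFMsurvey}}]\label{thm:old}
Consider a planar Zappatic degeneration, in the sense of \cite{CCFMk2}, whose central fibre has only points of type $R_3$, $E_3$, $E_4$ and $E_5$. Then the general fibre, of sectional genus $g$, satisfies $K^2\leq 8\chi+1-g$.
\end{theorem}

This inequality fails as soon as one allows $E_6$-points (abelian surfaces) or $S_4$-points (scrolls). Our main result is an inequality which holds for all Zappatic singularities, with no assumption on the total space (cf.\ Theorem \ref{thm:sign} and Corollary \ref{cor:zappa}).

\begin{theorem}\label{thm:main}
Let $S$ be a smooth surface, with hyperplane class $H$, which degenerates to a planar Zappatic surface having $r_n$ points of type $R_n$, $s_n$ points of type $S_n$ and any number of points of type $E_n$. Then
\begin{equation}\label{eq:main}
3(K^2-8\chi)+K\cdot H\ \leq\ \sum_{n\geq5}\left\lfloor\frac{(n-1)(n-2)}{10}\right\rfloor s_n-\sum_{n\geq3}r_n .
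\end{equation}
Assume moreover that $s_n=0$ for all $n\geq5$. Then:
\begin{itemize}
\item[(i)] $K^2\leq8\chi+1$, with equality only for $S\cong\Pp^2$;
\item[(ii)] $K^2=8\chi$ only if $S$ is geometrically ruled, abelian or bielliptic;
\item[(iii)] if $S$ is of general type, with minimal model $S_0$, then
\[
\deg S\leq 9(8\chi-K^2)^2/K_{S_0}^2 .
\]
\end{itemize}
\end{theorem}

Part (iii) is in contrast with the case of curves, where large degree makes degenerations to unions of lines easier.

One may hope to simplify the singularities by changing the birational model. In the introduction of \cite{CCFMFano} it is suggested, though not conjectured, that a suitable model might need only $R_3$-points and $E_n$-points with $n\leq6$. This turns out to be false, already for ruled surfaces (cf.\ Theorem \ref{thm:neg}).

\begin{theorem}\label{thm:bir}
Let $S$ be a smooth surface with a rational map onto a curve of genus at least $2$. If $S$ degenerates, in any embedding, to a planar Zappatic surface, then the latter has a point of type $S_n$ for some $n\geq4$.
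\end{theorem}

Thus the $S_4$-points of \cite{CCFMscrolls} cannot be traded for $R_n$- and $E_n$-points, even birationally.

Another method of Zappa degenerates a product of two curves to a union of quadrics. When a factor has genus at least $2$, it was left open in \cite[Remark 3.5]{CCFMscrolls} whether the quadrics can be further broken into planes. We prove that they can, and we determine the simplest singularities which make this possible.

\begin{theorem}\label{thm:prod}
Let $g,g'\geq2$, $d\geq14(g-1)$ and $d'\geq14(g'-1)$. The Segre products $C\times C'$ of linearly normal curves of genera $g,g'$ and degrees $d,d'$ degenerate to a planar Zappatic surface whose Zappatic singularities are points of type $E_n$ with $4\leq n\leq8$, points of type $S_4$, and exactly
\[
K\cdot H=(2g-2)d'+(2g'-2)d
\]
points of type $S_5$.

Conversely, every planar Zappatic limit of a product of curves of genera at least $2$, in any embedding, has a point of type $S_n$ with $n\geq5$. If it has none with $n\geq6$, it has at least $K\cdot H$ points of type $S_5$.
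\end{theorem}

The main tool is the monodromy of a pencil of hyperplane sections near a Zappatic point. Similar Lefschetz fibrations are well known for normal surface singularities. Their monodromy is described by Gay and Mark \cite{GM}. The combinatorics that we find at $S_n$-points is that of the picture deformations of de Jong and van Straten \cite{dJvS, PS}, and the way we count planar vanishing cycles appears in \cite{PV}.

The paper is organized as follows. In \S\,\ref{S:prel} we fix the notation. In \S\,\ref{S:local} we compute the local monodromy and derive a numerical estimate at each Zappatic point. In \S\,\ref{S:sign} we add up these estimates and prove Theorem \ref{thm:main}. Theorems \ref{thm:bir} and \ref{thm:prod} are proved in \S\,\ref{S:pencil} and \S\,\ref{S:prod}. In \S\,\ref{S:comments} we say what remains open.

\section{Notation and preliminaries}\label{S:prel}

We work over $\C$. For a smooth projective surface we write $\chi=\chi(\Oc)$, and $\tau$ for the signature. If $\chit$ is the topological Euler characteristic, then
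\[
\tau=K^2-8\chi=4\chi-\chit .
\]
Our terminology is that of \cite[\S 2]{CCFMscrolls}.

\begin{definition}\label{def:zapp}
A \emph{stick curve} is a connected nodal union of lines. A point of a surface is \emph{of type} $R_n$ [resp.\ $S_n$, $E_n$] if the surface is there analytically isomorphic to the vertex of the cone over a stick curve of degree $n$ spanning $\Pp^n$ [resp.\ $\Pp^n$, $\Pp^{n-1}$], whose dual graph is a chain [resp.\ a fork with $n-1$ teeth, a cycle]. Here $n\geq3$, and $n\geq4$ for $S_n$. These are the \emph{Zappatic points}.

A \emph{Zappatic surface} is a reduced, connected, projective surface $X=\bigcup_{i=1}^vV_i$ with smooth components, whose singularities are smooth double curves, along which two components meet transversally, and Zappatic points. It is \emph{planar} if it is embedded in a projective space and the $V_i$ are planes.
\end{definition}

We say that the other points of the double curves are of type $R_2$. We denote the irreducible double curves by $\gamma$, and the union of those lying on $V_i$ by $C_i$. If $\gamma\subset V_i\cap V_j$, we set $\N_\gamma=\N_{\gamma/V_i}\otimes\N_{\gamma/V_j}$.

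Let $f$ be the total number of $E_n$-points. By \cite{CCFMFano}, $X$ is Cohen--Macaulay, it is Gorenstein at the $E_n$-points, and
\begin{equation}\label{eq:chi}
\chi(\Oc_X)=\sum_i\chi(\Oc_{V_i})-\sum_\gamma\chi(\Oc_\gamma)+f .
\end{equation}
In particular a planar Zappatic surface with $e$ double lines has
\begin{equation}\label{eq:planar}
\text{degree } v,\qquad \text{sectional genus } e-v+1,\qquad \chi(\Oc_X)=v-e+f .
\end{equation}

A \emph{degeneration} is a proper flat map $t:\X\to\D$ to a disc, whose fibres $\X_t$, $t\neq0$, are smooth, connected, projective surfaces. We write $X=\X_0$, and $S$ for a smooth fibre. When $X$ is planar, the degeneration is always assumed to be embedded, i.e.\ $\X\subset\Pp^r\times\D$. In that case \eqref{eq:planar} and adjunction give
\begin{equation}\label{eq:KH}
K\cdot H=2e-3v .
\end{equation}

Let $X$ be Zappatic. Near an $R_2$-point of $\gamma$, let $z$ be a function on $\X$ which is a local coordinate on $\gamma$. By the deformation theory of a node, $\X$ has a local equation
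\begin{equation}\label{eq:node}
xy=t^k\,h(z,t),\qquad k\geq1,\quad h(z,0)\not\equiv0 .
\end{equation}
Near a general point of $\gamma$, the threefold $\X$ is normal with transversal type $A_{k-1}$, and the divisors of $x$ and $y$ are $k$ times the two components of $X$. Hence a change of coordinates preserves $k$, multiplies $x$ and $y$ by units, and multiplies $h$ by the product of these units. Therefore
\[
\sigma_\gamma:=h(z,0)\,\partial_x\otimes\partial_y
\]
is a well-defined, non-zero holomorphic section of $\N_\gamma$ off the Zappatic points.

\section{The monodromy at a Zappatic point}\label{S:local}

In this section $p$ is a point of $X$ of type $R_n$ ($n\geq2$), $S_n$ or $E_n$. We embed the germ $(\X,p)$ in $\C^N\times\D$ so that $X$ is a cone with vertex $p=0$. We call $V_1,\dots,V_n$ its planes and $G$ the dual graph of the corresponding stick curve. The edges of $G$ are the double lines through $p$.

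\begin{constr}\label{con:lef}
Let $z$ be a linear form on $\C^N$ which vanishes on no double line. The fibre of $(z,t):\X\to\C^2$ over the origin is a union of $n$ lines $l_i\subset V_i$, and $(z,t)$ is a submersion along $l_i\setminus\{p\}$. The fibre over $(c,0)$, $c\neq0$, is a nodal union of $n$ lines with dual graph $G$.

Take $1\gg\epsilon\gg\delta\gg|t|>0$, with $\delta$ such that no $\sigma_\gamma$ vanishes on the circle $\gamma\cap\{|z|=\delta\}$. Set
\[
B_p=\{\xi\in\C^N:\ \|\xi\|\leq\epsilon,\ |z(\xi)|\leq\delta\},\qquad M_p=\X_t\cap B_p .
\]
Let $a_\gamma=a_{p,\gamma}$ be the winding number of $\sigma_\gamma$ along that circle, with respect to a constant frame of $\N_\gamma$. Set $\alpha_p=\sum_{\gamma\ni p}a_\gamma$.

The map $z:M_p\to\{|z|\leq\delta\}$ is a submersion along $\|\xi\|=\epsilon$ and over $|z|=\delta$. Keeping $t$ fixed, we may move $z$ to a nearby linear form with only non-degenerate critical points on $M_p$. This changes neither $M_p$, up to isotopy, nor the monodromy. We obtain a Lefschetz fibration. Let $\mu=\mu_p$ be the number of its critical points.

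The smooth fibre $F=F_p$ has genus $1$ if $p$ is of type $E_n$, and genus $0$ otherwise. It has $n$ boundary circles $b_i$, close to $l_i\cap\{\|\xi\|=\epsilon\}$, and these form trivial families over the disc. The nodes give disjoint circles $c_\gamma\subset F$, which cut $F$ into $n$ planar pieces, one for each $V_i$.

Let $T_c$ denote the right-handed Dehn twist along $c$. The monodromy $\phi$ along $|z|=\delta$, a mapping class of $F$ fixing the boundary, is the product
\[
\phi=T_{\nu_1}\cdots T_{\nu_\mu}
\]
of the twists along the vanishing cycles. Up to homotopy, $M_p$ is obtained from $F$ by attaching a disc along each $\nu_s$.
\end{constr}

\begin{lemma}\label{lem:mono}
One has $\phi=\prod_{i=1}^nT_{b_i}\cdot\prod_{\gamma\ni p}T_{c_\gamma}^{\,a_\gamma-2}$.
\end{lemma}

\begin{proof}
Since $X$ is a cone, multiplication by $e^{i\theta}$ identifies $X\cap\{z=\delta\}$ with $X\cap\{z=\delta e^{i\theta}\}$. This trivializes the family of nodal curves over the circle, and hence also the nearby family in $\X_t$ away from the nodes. Two corrections are needed.

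Near the node on $\gamma$ the fibre is the annulus \eqref{eq:node}. We may assume that $x$ and $y$ agree with linear forms to first order along $\gamma$, so that $h$ has winding number $a_\gamma$. In the rotating coordinates $e^{-i\theta}x$ and $e^{-i\theta}y$, the right-hand side of \eqref{eq:node} has winding number $a_\gamma-2$. By the Picard--Lefschetz formula this contributes $T_{c_\gamma}^{a_\gamma-2}$.

Along $b_i$ the rotation makes one full turn with respect to the given trivialization. This contributes $T_{b_i}^{\pm1}$, with a universal sign. For $xy=t$ one has $\phi=1$ and $a_\gamma=0$, while $b_1$, $b_2$ and $c_\gamma$ are isotopic. So the sign is $+$.
\end{proof}

The next lemma says that $\chit(M_p)\geq0$. For $E_n$-points it is an analogue of the non-negativity of the charge of an anticanonical pair (cf.\ \cite{FrMi}).

\begin{lemma}\label{lem:lower}
If $p$ is of type $R_n$, then $\mu\geq n-2$. If $p$ is of type $E_n$, then $\mu\geq n$.
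\end{lemma}

\begin{proof}
The tori swept out by the $c_\gamma$ cut the closed $3$-manifold $\partial M_p$ into $n$ pieces. The $i$-th piece is diffeomorphic to the $3$-sphere $\partial(V_i\cap B_p)$, minus tubular neighbourhoods of the circles cut out by the double lines of $V_i$. There are one or two such circles, and they are fibres of the Hopf fibration. So each piece is a solid torus or $S^1\times S^1\times[0,1]$. Hence $\partial M_p$ is either a union of two solid tori or a torus bundle over a circle, and $\pi_1(\partial M_p)$ is solvable.

Since $F\subset\partial M_p$ and $\pi_1(F)$ surjects onto $\pi_1(M_p)$, the group $\pi_1(M_p)$ is solvable too. It has a presentation with $\mu$ relators, and with $n-1$ generators for $R_n$ and $n+1$ generators for $E_n$. By a theorem of Baumslag and Pride \cite{BP}, a group presented with at least two more generators than relators has a finite index subgroup mapping onto a non-abelian free group. Such a group is not solvable, and the assertion follows.
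\end{proof}

\begin{lemma}\label{lem:genus0}
Let $p$ be of type $R_n$ or $S_n$. For $i\neq j$, the number $N_{ij}$ of vanishing cycles which separate $b_i$ from $b_j$ is
\[
N_{ij}=2+\sum_\gamma(a_\gamma-2),
\]
where $\gamma$ runs over the edges of the path in $G$ from $i$ to $j$.
\end{lemma}

\begin{proof}
Cap with discs all boundary circles of $F$ except $b_i$ and $b_j$. This gives a homomorphism to the mapping class group $\Z$ of an annulus. It sends $T_c$ to $1$ if $c$ separates $b_i$ from $b_j$, and to $0$ otherwise. Apply it to the two expressions for $\phi$.
\end{proof}

\begin{lemma}\label{lem:genus1}
If $p$ is of type $E_n$, then $\mu=12+\alpha_p-2n$.
\end{lemma}

\begin{proof}
Let $\widehat F$ be the torus obtained by capping all the $b_i$. We first show that no vanishing cycle separates $\widehat F$.

Let $\Omega$ be a local generator of the invertible sheaf $\omega_{\X/\D}$. Then $\eta=\Omega/dz$ is a nowhere vanishing holomorphic $1$-form on the smooth fibres, so it gives a framing of $F$. On $V_i$, with double lines $xy=0$, the form $\Omega$ is a unit times $dx\wedge dy/xy$. Hence on $l_i$, with linear coordinate $s$, the form $\eta$ is a unit times $d(1/s)$. By continuity, the framing extends to $\widehat F$.

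Near a critical point, where $z$ is a constant plus $x'y'$, the form $\eta$ is a unit times $dx'/x'$. So each vanishing cycle has winding number $0$ with respect to the framing. A separating simple closed curve on $\widehat F$ bounds a disc, and has winding number $\pm1$. This proves the claim.

Now cap only $b_2,\dots,b_n$. The mapping class group of a torus with one hole has a homomorphism to $\Z$ which sends every non-separating twist to $1$ and the boundary twist to $12$ (cf.\ \cite[\S 5.1]{FaMa}). The $n$ circles $c_\gamma$ are non-separating, so Lemma \ref{lem:mono} gives $\mu=12+\sum(a_\gamma-2)$.
\end{proof}

We set $w_p=\mu_p-4$ if $p$ is of type $E_n$, and $w_p=\mu_p$ otherwise. The \emph{defect} of $p$ is
\[
\varepsilon_p=\alpha_p-3w_p .
\]

\begin{proposition}\label{prop:defect}
One has:
\begin{itemize}
\item[(i)] $\varepsilon_p\leq0$ if $p$ is of type $E_n$ or $R_2$;
\item[(ii)] $\varepsilon_p\leq-1$ if $p$ is of type $R_n$, $n\geq3$;
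\item[(iii)] $\varepsilon_p\leq\lfloor(n-1)(n-2)/10\rfloor$ if $p$ is of type $S_n$. In particular $\varepsilon_p\leq0$ for $S_4$ and $\varepsilon_p\leq1$ for $S_5$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $E_n$, Lemma \ref{lem:genus1} gives $\varepsilon_p=2(n-\mu)$, and we apply Lemma \ref{lem:lower}. For $R_2$ one has $\alpha_p=N_{12}\leq\mu$.

(ii) Number the planes along the chain. Lemma \ref{lem:genus0} gives
\[
N_{1n}=\alpha_p-2(n-2),\qquad N_{12}+N_{2n}=N_{1n}+2 .
\]
The second identity says that exactly one vanishing cycle separates $b_2$ from both $b_1$ and $b_n$. This cycle does not separate $b_1$ from $b_n$, so $N_{1n}\leq\mu-1$. By Lemma \ref{lem:lower},
\[
\varepsilon_p\leq\mu-1+2(n-2)-3\mu\leq-1 .
\]

(iii) Let $V_n$ be the central plane, and write $a_i$ for the number attached to $V_i\cap V_n$. For each vanishing cycle $\nu_s$, let $A_s$ be the set of $i<n$ such that $\nu_s$ separates $b_i$ from $b_n$, and set $m_s=|A_s|$. Since $N_{in}=a_i$, each $i$ lies in exactly $a_i$ of the sets $A_s$. Since $N_{ij}=a_i+a_j-2$, each pair $\{i,j\}$ lies in exactly one of them. Therefore
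\[
\sum_sm_s=\alpha_p,\qquad\sum_sm_s(m_s-1)=(n-1)(n-2).
\]
Every integer $m$ satisfies $(m-5)(m-6)\geq0$, i.e.\ $m-3\leq m(m-1)/10$. Hence
\[
\varepsilon_p=\sum_s(m_s-3)\leq\frac{(n-1)(n-2)}{10}. \qedhere
\]
\end{proof}

\section{The signature of the general fibre}\label{S:sign}

In this section $X$ is any Zappatic surface, not necessarily planar, which is the central fibre of a degeneration. We apply Construction \ref{con:lef} at each Zappatic point, using disjoint neighbourhoods. Outside these neighbourhoods the sections $\sigma_\gamma$ have finitely many zeros, and we apply it at each of them too. Let $\Sigma$ be the finite set of all these points. By the argument principle,
\begin{equation}\label{eq:mpf}
\sum_{p\in\Sigma\cap\gamma}a_{p,\gamma}=\deg\N_\gamma .
\end{equation}
This identity plays the role of the Multiple Point Formula of \cite{CCFMk2}.

\begin{theorem}\label{thm:sign}
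In the above setting,
\[
3\tau(S)=3\sum_i\tau(V_i)-\sum_\gamma\deg\N_\gamma+\sum_{p\in\Sigma}\varepsilon_p .
\]
\end{theorem}

\begin{proof}
Outside the neighbourhoods of $\Sigma$, the family is either smooth or locally of the form $xy=t^k$. So the complement of the $M_p$ in $\X_t$ is made of two kinds of pieces: copies of $V_i$ minus a neighbourhood of $C_i$, and annulus bundles over the double curves minus some discs. The annulus bundles have $\chit=0$, and so do the circle bundles and the closed $3$-manifolds $\partial M_p$ along which the pieces are glued. Hence
\[
\chit(S)=\sum_i\bigl(\chit(V_i)-\chit(C_i)\bigr)+\sum_{p\in\Sigma}\bigl(\chit(F_p)+\mu_p\bigr).
\]
For $p\in\Sigma\cap V_i$, let $m_{p,i}$ be the number of double curves of $V_i$ through $p$. The piece of $F_p$ corresponding to $V_i$ is a sphere with $m_{p,i}+1$ holes. Thus
\[
\chit(F_p)=-\sum_i(m_{p,i}-1),\qquad\chit(C_i)=\sum_{\gamma\subset V_i}\chit(\gamma)-\sum_p(m_{p,i}-1),
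\]
and we find
\[
\chit(S)=\sum_i\chit(V_i)-2\sum_\gamma\chit(\gamma)+\sum_{p\in\Sigma}\mu_p .
\]
By flatness, $\chi(\Oc_S)$ is given by \eqref{eq:chi}. Using $\tau=4\chi-\chit$ and $\chit(\gamma)=2\chi(\Oc_\gamma)$, we get
\[
\tau(S)=\sum_i\tau(V_i)-\sum_{p\in\Sigma}w_p .
\]
Finally $-3w_p=\varepsilon_p-\alpha_p$, and $\sum_p\alpha_p=\sum_\gamma\deg\N_\gamma$ by \eqref{eq:mpf}.
\end{proof}

\begin{corollary}\label{cor:zappa}
If $X$ is planar, then $3\tau(S)+K\cdot H=\sum_{p\in\Sigma}\varepsilon_p$. Consequently Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
One has $\tau(V_i)=1$ and $\deg\N_\gamma=2$, so the identity follows from Theorem \ref{thm:sign} and \eqref{eq:KH}. Proposition \ref{prop:defect} then gives \eqref{eq:main}.

Assume $s_n=0$ for $n\geq5$, so that $K\cdot H\leq-3\tau$. If $S$ has negative Kodaira dimension, (i) and (ii) follow from the classification of rational and ruled surfaces. Otherwise a multiple of $K$ is effective. Then $K\cdot H\geq0$, with equality only if $K$ is numerically trivial. Hence $\tau\leq0$, and $\tau=0$ forces $K\equiv0$ and $\chi=0$, i.e.\ $S$ is abelian or bielliptic. This proves (i) and (ii).

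For (iii), let $\rho:S\to S_0$ be the map to the minimal model. By the Hodge index theorem,
\[
-3\tau\geq K\cdot H\geq\rho^*K_{S_0}\cdot H\geq\bigl(K_{S_0}^2\,H^2\bigr)^{1/2}. \qedhere
\]
\end{proof}

\begin{example}
Equality holds in \eqref{eq:main} for the degenerations of scrolls of degree $d$ and genus $g\geq1$ in \cite[Theorem 1.2]{CCFMscrolls}, where $\tau=0$ and $r_3=d-2g+2=-K\cdot H$. It also holds for the degenerations of abelian surfaces in \cite[Example 3.4]{CCFMscrolls}, and for those of Theorem \ref{thm:prod}.
\end{example}

\begin{example}
The coefficient $8$ is optimal for surfaces of general type. A complete intersection of $k$ quadrics in $\Pp^{k+2}$ degenerates to the intersection of $k$ general pairs of hyperplanes, which has only $E_4$-points. Here $K^2=2^k(k-3)^2$ and $\tau=2^k(1-k)$, so $K^2/\chi$ tends to $8$.
\end{example}

\begin{example}
Let $S$ be a smooth surface of degree $m\geq5$ in $\Pp^3$, re-embedded by $\Oc_S(k)$. Then $3\tau=-m(m^2-4)$ and $K\cdot H=km(m-4)$. If $k>(m^2-4)/(m-4)$, every planar Zappatic limit of $S$ has an $S_n$-point with $n\geq5$. For quintics this happens for all $k\geq22$.
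\end{example}

\section{Irrational pencils}\label{S:pencil}

In this section we prove Theorem \ref{thm:bir}, in a stronger form. The following lemma is in the spirit of Gromov's vanishing theorem \cite{Gr}; we include an elementary proof.

\begin{lemma}\label{lem:area}
Let $B$ be a compact manifold of negative sectional curvature and let $\omega$ be a closed $2$-form on $B$. Let $\varphi:D\to B$ be a smooth map from a closed oriented surface. Assume that some disjoint simple closed curves cut $D$ into pieces $D_i$ such that each group $\varphi_*\pi_1(D_i)$ is abelian. Then $\int_D\varphi^*\omega=0$.
\end{lemma}

\begin{proof}
By Preissmann's theorem \cite{Pr}, a non-trivial abelian subgroup of $\pi_1(B)$ is infinite cyclic. The corresponding cover of $B$ retracts by deformation onto its unique closed geodesic.

Thicken the cutting curves to annuli. After a homotopy, $\varphi$ maps each $D_i$ to a point or along a closed geodesic, so the $D_i$ contribute nothing to the integral. Let $A$ be one of the annuli, and lift $\varphi|_A$ to the cover $B'$ with fundamental group $\varphi_*\pi_1(A)$. On $B'$ one has $\omega=d\beta$, so $A$ contributes $\int_{\partial A}\varphi^*\beta$.

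If $B'$ is simply connected, each boundary circle of $A$ maps to a point or into a geodesic line, and its integral vanishes. Otherwise both circles map into the unique closed geodesic of $B'$. They are homologous in it, so their integrals cancel.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $S$ degenerate to a planar Zappatic surface having only points of type $R_n$ and $E_n$. Then every holomorphic map from $S$ to a compact K\"ahler manifold of negative sectional curvature is constant.
\end{theorem}

\begin{proof}
Let $\varphi:S\to B$ be such a map and let $\omega$ be the K\"ahler form. If $\varphi$ is not constant, then $\varphi^*[\omega]\cdot H>0$. The smooth fibres are diffeomorphic to each other, compatibly with the class $H$. So it suffices to prove that $\varphi^*[\omega]\cdot H=0$ for every smooth map $\varphi:\X_t\to B$, with $t$ small.

A general hyperplane cuts $X$ in a stick curve $\bigcup L_i$, with $L_i\subset V_i$, and cuts $\X_t$ in a smooth curve $D$. The vanishing cycles of the nodes divide $D$ into pieces $D_i$, each close to $L_i$ minus small discs around the nodes. The family $\X\to\D$ is smooth along $V_i\setminus C_i$, hence trivial near a large compact subset of it. Therefore $\pi_1(D_i)\to\pi_1(\X_t)$ factors through $\pi_1(V_i\setminus C_i)$.

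Since $X$ has no $S_n$-points, no three lines of $C_i$ are concurrent. By a theorem of Zariski \cite{Za}, $\pi_1(V_i\setminus C_i)$ is then abelian. Lemma \ref{lem:area} gives $\int_D\varphi^*\omega=0$.
\end{proof}

A rational map from a smooth surface to a curve of genus at least $2$ is a morphism, and the curve has a K\"ahler metric of negative curvature. So Theorem \ref{thm:bir} follows.

\section{Degenerations of products of curves}\label{S:prod}

In this section we prove Theorem \ref{thm:prod}. Its converse part is immediate from \eqref{eq:main}, because a product of curves of genera at least $2$ has $\tau=0$ and $K\cdot H>0$.

For the existence, let $\mathcal P$ be the closure, in the Hilbert scheme, of the family of Segre products $C\times C'$ as in the statement and of their projective transforms. It is irreducible and invariant under projective transformations. We have to find a suitable planar Zappatic surface in $\mathcal P$. We start from Zappa's union of quadrics (cf.\ \cite[\S 3]{CCFMscrolls}), and we break it in two steps. We denote a non-zero vector and the corresponding point by the same letter.

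\begin{constr}\label{con:quadrics}
{\em There is a union $Y\in\mathcal P$ of $dd'$ quadrics.}

Take a connected trivalent graph without loops, with $2g-2$ vertices and $3g-3$ edges. Assign to each edge a length $\ell\geq4$, so that the lengths add up to $d-2g+2$. This is possible because $d\geq14(g-1)$.

For each vertex $i$ take a $2$-dimensional vector space $U_i$ and three pairwise independent vectors in it, one for each edge at $i$. For an edge of length $\ell$, call $x_0$ and $x_\ell$ the vectors attached to its two ends, and introduce new basis vectors $x_1,\dots,x_{\ell-1}$. Let $U$ be the direct sum of the $U_i$ and of the lines spanned by all the new vectors. Let $\Gamma\subset\Pp(U)$ be the union of the lines $\Pp(U_i)$ and of the \emph{chains} of lines $\langle x_{j-1},x_j\rangle$, $1\leq j\leq\ell$.

Then $\Gamma$ is a stick curve of degree $d$ and genus $g$, with $d+g-1$ nodes. One has $H^0(\Oc_\Gamma(1))=U^\vee$, of dimension $d-g+1$, so $H^1(\Oc_\Gamma(1))=0$. Smoothing the nodes and extending $\Oc_\Gamma(1)$ with its sections, we see that $\Gamma$ is a limit of smooth, linearly normal curves.

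Define $\Gamma'\subset\Pp(U')$ in the same way. Then $Y=\Gamma\times\Gamma'\subset\Pp(U\otimes U')$ belongs to $\mathcal P$. It consists of:
\begin{itemize}
\item the \emph{central quadrics} $\Pp(U_i)\times\Pp(U'_{i'})$;
\item the \emph{strips}, which are the products of a chain with a line $\Pp(U_i)$ or $\Pp(U'_{i'})$;
\item the \emph{rectangles}, which are the products of two chains.
\end{itemize}
A rectangle is a grid of quadrics with vertices $x_j\otimes x'_k$. We call a vertex \emph{inner} if $0<j<\ell$ and $0<k<\ell'$. Then $U\otimes U'=W\oplus I$, where $W$ is spanned by the central quadrics and the strips, and $I$ has the inner vertices as a basis.
\end{constr}

\begin{constr}\label{con:triang}
{\em The rectangles degenerate to unions of planes.}

Let $\C^*$ act trivially on $W$, and with general negative weights on the inner vertices. A quadric of a rectangle has equation $y_{00}y_{11}=y_{01}y_{10}$ in the span of its four vertices, and the two monomials have different weights. So it tends to the union of two planes, which we call \emph{triangles}, meeting along a diagonal. In the four corner quadrics this diagonal contains the inner vertex, because its weight is negative.

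Thus each rectangle is triangulated, and every edge which is not on its boundary contains an inner vertex. The limit $Y_1\in\mathcal P$ of $Y$ contains the triangles, the strips and the central quadrics.
\end{constr}

The remaining quadrics contain three double lines of one ruling, so they cannot move while keeping their double lines fixed. We project each of them from one of its points.

\begin{constr}\label{con:leaves}
{\em The remaining quadrics degenerate to pairs of planes.}

Choose a general point $q$ on each central quadric. Consider a strip, say the product of $\Pp(U_i)$ with a chain of $\Gamma'$ whose vertices we call $x_0,\dots,x_\ell$. Choose general vectors $u_0,\dots,u_{\ell+1}\in U_i$, and take on its $j$-th quadric the point
\[
q_j=u_j\otimes(x_{j-1}-x_j),\qquad1\leq j\leq\ell .
\]
Do the same for all strips, in both directions. Let $Z\subset W$ be the span of all these points, and set $\overline W=W/Z$.

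Let $P_j\in\overline W$ be the class of $u_j\otimes x_{j-1}$ or of $u_j\otimes x_j$; the two classes agree when both are defined. The image of $U_i\otimes x_j$ has basis $P_j,P_{j+1}$. It follows that the chosen points are linearly independent, and that
\begin{equation}\label{eq:sum}
\overline W=\bigoplus_{\text{central quadrics}}\Pi\ \oplus\bigoplus_{\text{strips}}\langle P_2,\dots,P_{\ell-1}\rangle ,
\end{equation}
where $\Pi$ is the $3$-dimensional image of the span of a central quadric. The points $P_0,P_1$ lie in the \emph{central plane} $\Pi$ at one end of the strip, and $P_\ell,P_{\ell+1}$ in the one at the other end.

Projecting a quadric from one of its points contracts the two lines through that point. The other lines of the two rulings go to the lines through the two image points, and the tangent plane goes to the line joining them. This gives the following picture.
\begin{itemize}
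\item A central quadric maps onto $\Pi$. Its six double lines map to three lines through a point $A$ and three lines through a point $A'$. The tangent plane maps to the line $AA'$.
\item The $j$-th quadric of a strip maps onto $V_j=\langle P_{j-1},P_j,P_{j+1}\rangle$. Its double lines map to $P_{j-1}P_j$, to $P_jP_{j+1}$, and to three lines through a point $A_j$. The last three are boundary edges of rectangles. The tangent plane maps to the line $P_jA_j$. These six lines are distinct.
\end{itemize}

Now split $W=Z\oplus\overline W$, and let $\lambda\in\C^*$ act as $\lambda$ on $Z$ and trivially on $\overline W\oplus I$. Let $Y_2\in\mathcal P$ be the limit of $Y_1$ for $\lambda\to0$. It contains the planes $\Pi$ and $V_j$ and the projections of the triangles. Moreover, let $q+\lambda\xi+O(\lambda^2)$ be an arc on the quadric through one of the chosen points $q$. It is sent to $\lambda(q+\overline\xi)+O(\lambda^2)$. Hence $Y_2$ also contains the plane spanned by $q$ and by the image of the tangent plane at $q$. We call this plane a \emph{leaf}.

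Let $X\subset Y_2$ be the reduced union of all these $2dd'$ planes.
\end{constr}

\begin{claim}\label{claim:zapp}
The surface $X$ is planar Zappatic. Its Zappatic points are:
\begin{itemize}
\item[(a)] the points $A$, $A'$ and $A_j$, of type $S_5$;
\item[(b)] the points $P_j$, $1\leq j\leq\ell$, of type $S_4$;
\item[(c)] the vertices of the rectangles, of type $E_n$ with $4\leq n\leq8$.
\end{itemize}
\end{claim}

\begin{proof}
Call \emph{core} the union of the planes $\Pi$ and $V_j$. By \eqref{eq:sum} the central planes are pairwise disjoint. The graphs have no loops, so the two ends of a strip are different central planes, and $P_0,\dots,P_{\ell+1}$ are independent. Thus $V_1,\dots,V_\ell$ form a chain. Since $\ell\geq4$, this chain meets the rest of the core only along $P_0P_1$ and $P_\ell P_{\ell+1}$.

Every other plane of $X$ is spanned by some basis vectors of $Z\oplus I$ and by its \emph{trace} on $\Pp(\overline W)$. Two such planes meet in the span of their common basis vectors and of the intersection of their traces. The trace of a leaf is a line $AA'$ or $P_jA_j$. The trace of a triangle is empty, or it is a vertex or an edge of the boundary of its rectangle.

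A boundary edge lying in $V_j$ meets the other planes of the core only at its two ends. It meets the other traces only at its ends and at $A_j$. The three boundary edges through $A_j$ belong to three different rectangles, again because there are no loops. The line $P_jA_j$ meets the other planes of the core only at $P_j$, and the line $AA'$ meets them only at $A$ and $A'$.

It follows that the triangles of one rectangle meet as prescribed by the triangulation. It also follows that, away from the listed points, at most two planes pass through any point, and if there are two they meet along a line. It remains to examine the listed points.

(a) Through $A_j$ pass the plane $V_j$, three triangles and a leaf. Through $A$ or $A'$ pass the plane $\Pi$, the end planes of three different strips and a leaf. In both cases the last four planes meet the first along four distinct lines. Each of the four involves a basis vector which occurs in none of the others: an inner vertex, a point $q$, or a point $P_2$ or $P_{\ell-1}$. So the point is of type $S_5$.

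(b) Through $P_j$ pass $V_{j-1}$, $V_j$, $V_{j+1}$ and the leaf of $V_j$, where $V_0$ and $V_{\ell+1}$ denote the central planes at the ends. They form a fork with centre $V_j$, and they span a $\Pp^5$. So the point is of type $S_4$.

(c) The planes through a vertex form a cycle, and we have to check that the double lines through it are independent. The $j$-th vertex on a side of the rectangle is a combination of $P_j$ and $P_{j+1}$ with non-zero coefficients. By \eqref{eq:sum}, the spans of the strips along two adjacent sides meet only at the corner. Hence the inner vertices, together with the vertices of two adjacent sides, are linearly independent.

This settles the inner vertices, where the cycle consists of $4$ to $8$ triangles. At a vertex on a side, other than a corner, the cycle consists of $V_j$, $V_{j+1}$ and $2$ to $4$ triangles. The two planes span a $\Pp^3$, and every other double line through the vertex leads to its own inner vertex. At a corner, the cycle consists of $\Pi$, the end planes of two strips and two triangles. The first three span a $\Pp^4$, and the diagonal leads to an inner vertex.
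\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}: conclusion]
The double lines of $X$ are the images of those of $Y$, plus one line for each quadric. The $E_n$-points correspond to the pairs made of a node of $\Gamma$ and a node of $\Gamma'$. So
\[
v=2dd',\qquad e=(d+g-1)d'+d(d'+g'-1)+dd',
\]
\[
f=(d+g-1)(d'+g'-1).
\]
By \eqref{eq:planar}, $X$ has degree $2dd'$, sectional genus $dd'+(g-1)d'+(g'-1)d+1$, and $\chi(\Oc_X)=(g-1)(g'-1)$. These are the invariants of $C\times C'$. Hence the closed subscheme $X\subset Y_2$ has the same Hilbert polynomial as $Y_2$, and $X=Y_2\in\mathcal P$. A general arc in $\mathcal P$ through this point gives the required degeneration.

Finally, there is one $S_5$-point for each quadric of a strip, and there are two for each central quadric. Their total number is $(2g-2)d'+(2g'-2)d$.
\end{proof}

\section{Comments on Zappa's conjecture}\label{S:comments}

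Within its range, Theorem \ref{thm:old} is in general sharper than \eqref{eq:main}, since it involves the sectional genus. What Theorem \ref{thm:main} adds is that the inequality $K^2\leq8\chi+1$ survives with all $R_n$-points, all $E_n$-points and $S_4$-points. In particular it covers every singularity considered by Zappa.

We have not been able to decide whether $K^2\leq8\chi+1$ holds in the presence of $S_n$-points with $n\geq5$. There we only have \eqref{eq:main}. Theorem \ref{thm:prod} shows that its correction term cannot be dropped, and that the coefficient of $s_5$ is optimal.

The proof of Proposition \ref{prop:defect} locates the difficulty. A positive defect can only come from a vanishing cycle which separates four or more teeth of a fork from its centre. By Corollary \ref{cor:zappa}, a surface of positive signature other than $\Pp^2$ can degenerate to a planar Zappatic surface only if the defects add up to more than $K\cdot H$. For the products of curves in \S\,\ref{S:prod} they add up to exactly $K\cdot H$.

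\end{document}
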